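\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{theol}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\ \itshape}{\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
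\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{Finitely generated subgroups of the profinite completion of hyperbolic $3$-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be the fundamental group of a finite volume hyperbolic $3$-manifold. In the cusped case we prove that a finitely generated closed subgroup of $\hG$ without parabolic elements is projective or contains a conjugate of a surface subgroup of $\Gamma$. In the closed case we prove this under a condition on Betti numbers, and we prove without any condition that every profinite surface subgroup of $\hG$ is conjugate to the closure of a discrete one. We also show that every finitely generated closed subgroup of the congruence kernel of an arithmetic Kleinian group is projective.
\end{abstract}

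{\small\textbf{MSC Classification:} 20E18, 57K32, 20H05.

\textbf{Keywords:} hyperbolic manifolds, profinite groups, surface subgroups, congruence kernel.}

\section{Introduction}

Let $M$ be an orientable hyperbolic $3$-manifold of finite volume and $\Gamma=\pi_1(M)$. The profinite completion $\hG$ determines $M$ among such manifolds. This was proved up to finite ambiguity by Liu \cite{Liu23}, and in full in recent preprints of Xu \cite{Xu26} and Hou \cite{Hou26}. These results compare two completions. Far less is known about the closed subgroups of $\hG$, which come with no discrete group to compare with $\Gamma$.

The known subgroup theorems use actions on profinite trees, and they restrict the finite quotients of the subgroup. Wilton and Zalesskii \cite{WZ17a,WZ17b} determined the finitely generated pro-$p$ subgroups. Lopes and Zalesskii \cite{LZ24} treated finitely generated prosoluble subgroups, which are projective when $M$ is closed, and then studied other classes of finite groups \cite{LZ26}. In this paper we identify what prevents a subgroup from being projective, with no restriction on its finite quotients. The obstruction is discrete: it is a closed surface in $M$.

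By a \emph{surface group} we mean the fundamental group of a closed surface of negative Euler characteristic. A subgroup of $\hG$ \emph{has no parabolics} if it meets trivially every conjugate of the closure of a cusp group. We call $H\le\hG$ \emph{narrow} if some open subgroup of $H$ lies in open subgroups $U\le \hG$ with $b_1(U\cap\Gamma)$ arbitrarily large.

\begin{theol}\label{dichotomy}
Let $H$ be a finitely generated closed subgroup of $\hG$. If $M$ has cusps, assume that $H$ has no parabolics. If $M$ is closed, assume that $H$ is narrow. Then exactly one of the following holds:
\begin{enumerate}[(i)]
\item $H$ is projective;
\item $H$ contains a conjugate of a surface subgroup of $\Gamma$.
\end{enumerate}
\end{theol}

The hypothesis on parabolics cannot be dropped, since the closure of a cusp group contains $\Z_p^2$. Narrowness plays the role of geometric finiteness. It holds for all subgroups of the closure of a quasiconvex subgroup of infinite index, and it fails for the closure of a fibre. It also holds for prosoluble subgroups, so the theorem of Lopes and Zalesskii for closed manifolds is a special case. We do not know whether narrowness can be omitted from Theorem \ref{dichotomy}.

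For profinite surface groups we can omit it, and we obtain a rigidity theorem.

\begin{theol}\label{surface}
Let $H$ be a closed subgroup of $\hG$ isomorphic to the profinite completion of a surface group. If $M$ has cusps, assume that $H$ has no parabolics. Then $H$ is conjugate to the closure of a surface subgroup of $\Gamma$.
\end{theol}

Thus, for closed $M$ and a surface group $\Sigma$, the group $\widehat\Sigma$ embeds in $\hG$ only if $\Sigma$ embeds in $\Gamma$.

Our next application is to the congruence subgroup problem. The congruence kernel of $\SL_2(\Z)$ is the free profinite group $\widehat F_\omega$ of countable rank. Grunewald, Jaikin-Zapirain, Pinto and Zalesskii \cite[Question 3]{GJPZ} asked whether the same is true for arithmetic Kleinian groups. Zalesskii \cite[Theorem 1.6]{Zal22} proved that the finitely generated pro-$p$ subgroups of these kernels are free pro-$p$. We determine all their finitely generated subgroups.

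\begin{theol}\label{congruence}
Let $C$ be the congruence kernel of an arithmetic lattice in $\SL_2(\CC)$. Every finitely generated closed subgroup of $C$ is projective. Consequently $C$ and $\widehat F_\omega$ have the same finitely generated closed subgroups up to isomorphism.
\end{theol}

This does not decide whether $C$ itself is free. The three theorems rest on the following computation, which says that the second homology of $H$ comes entirely from its intersections with the conjugates of $\Gamma$.

\begin{theol}\label{main}
Let $H$ be as in Theorem \ref{dichotomy}, let $p$ be a prime and let $A$ be a finite $\F_p[[H]]$-module. Then the natural map
\[
\bigoplus_{\Gamma gH\,\in\,\Gamma\backslash\hG/H} H_2(H\cap g^{-1}\Gamma g,\,A)\longrightarrow H_2(H,A)
\]
is an isomorphism. On the left the homology is that of abstract groups and the sum is the ordinary direct sum.
\end{theol}

A class in $H_2(H,\F_p)$ is a compatible family of classes in the finite covers of $M$ whose completed groups contain $H$. We show that these classes are represented by cycles of bounded size. Finite generation of $H$ bounds the rank of their cup product pairings, for all coefficients. After cutting along a suitable surface and passing to a $p$-fold cover, this rank bounds a Thurston norm, and an isoperimetric inequality completes the argument. Theorem \ref{surface} needs a second argument for subgroups that behave like fibres. It compares the linear bound given by finite generation with a family of representations having quadratically many parameters.

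Section \ref{sec2} collects known results and notation. In Section \ref{sec3} we find the surface along which to cut, and in Section \ref{sec4} we relate cup products to the Thurston norm. Theorems \ref{main} and \ref{dichotomy} are proved in Section \ref{sec5}, Theorem \ref{surface} in Section \ref{sec6} and Theorem \ref{congruence} in Section \ref{sec7}.

For profinite groups, the words subgroup, homomorphism and generation have their topological meaning. We write $d(H)$ for the minimal number of generators of $H$, and we use one letter for a homomorphism and its completion. Throughout, $p$ is a prime and $k=\overline{\F}_p$. A finite-dimensional representation over $k$ of a finitely generated group has finite image, so it extends to the profinite completion.

\section{Hyperbolic $3$-manifolds and their finite covers}\label{sec2}

We regard $M$ as a compact triangulated manifold whose boundary is a union of tori, possibly empty. For an open subgroup $U\le\hG$ we put $\Gamma_U=U\cap\Gamma$ and denote the corresponding cover by $M_U$. The Thurston norm is denoted by $x$.

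\subsection{Known results}

The first two facts combine work of Agol, Wise and others; see \cite{AFW15,Ago13,HW08,Wis21}.

\begin{enumerate}[(F1)]
\item $\Gamma$ is virtually compact special, subgroup separable and good, and a subgroup of finite index maps onto a non-abelian free group. In particular, the closure $\overline K$ of a finitely generated $K\le\Gamma$ is $\widehat K$, and $\overline K\cap \Gamma=K$.

\item A finitely generated subgroup of $\Gamma$ is geometrically finite or a virtual fibre. Let $K$ be a geometrically finite subgroup of $G=\Gamma$, or a quasiconvex subgroup of a hyperbolic virtually compact special group $G$. Then a finite index subgroup of $K$ is a retract of a finite index subgroup of $G$. If $G$ is hyperbolic and compact special, then $K$ itself is such a retract.

\item The Thurston norm is multiplicative under finite covers and is unchanged if singular surfaces are allowed \cite[Corollaries 6.13 and 6.18]{Gab83}. Every non-zero class in $H^1(M;\Z)$ pulls back, in some finite cover, to the closure of a fibred cone \cite[Theorem 5.1]{Ago08}.

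\item Let $P_0,\dots,P_m$ be a malnormal family of quasiconvex subgroups of a hyperbolic virtually compact special group $G$. There are finite index subgroups $N_i\lhd P_i$, $1\le i\le m$, such that $G/\langle\!\langle N_1,\dots,N_m\rangle\!\rangle$ is hyperbolic and virtually compact special, and $P_0$ embeds in it as a quasiconvex subgroup. This is Wise's malnormal special quotient theorem \cite{Wis21,AGM16} for $P_1,\dots,P_m$, together with \cite[Theorem 1.1]{Osi07} for the whole family and $N_0=1$.

\item For a finite area hyperbolic surface $R$, there are finitely many conjugacy classes of subgroups of $\Gamma$ isomorphic to $\pi_1(R)$ by an isomorphism preserving parabolicity in both directions \cite[Corollary 8.8.6]{Thu80}.
\end{enumerate}

\subsection{Homology of closed subgroups}\label{homology}

Let $H\le\hG$ and $\Omega=\hG/H$. By goodness and Shapiro's lemma,
\[
H_i(H,\F_p)=\varprojlim_{U\ge H}H_i(M_U;\F_p)=H_i(M;\F_p[[\Omega]]),
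\]
where $U$ runs over open subgroups. We write $z_U$ for the image in $H_i(M_U;\F_p)$ of a class $z$. For $A=\F_p$, the map of Theorem \ref{main} is the map
\[
\iota_H:H_2(M;\F_p[\Omega])\longrightarrow H_2(M;\F_p[[\Omega]])
\]
induced by the inclusion of finite linear combinations. It does not change if $\hG$ is replaced by an open subgroup containing $H$. If $M$ has cusps, then $\iota_H$ is injective, because $M$ is homotopy equivalent to a $2$-complex.

A chain with coefficients in $\F_p[\Omega]$ will be called \emph{finite}. The finite chains with at most $c$ terms form a compact subset of $C_i(M;\F_p[[\Omega]])$. This subset maps onto the set of chains of $M_U$ supported on at most $c$ simplices.

Suppose that $H$ has no parabolics. The closure $\widehat\Z^2$ of a cusp group then acts freely on $\Omega$, so its stabilizers on $\hG/U$ become uniformly small as $U$ shrinks to $H$. Hence for each $U$ there is $U'$, with $H\le U'\le U$, such that every component of $\partial M_{U'}$ covers its image in $\partial M_U$ with degree divisible by $p$. Therefore
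\begin{equation}\label{cusps}
H_2(\partial M;\F_p[[\Omega]])=0,\qquad H_1(\partial M;\F_p[\Omega])=0.
\end{equation}

\subsection{Auxiliary results}

\begin{lemma}\label{nosurface}
Let $K\le\Gamma$ have infinite index and contain no surface group. Then $H_2(K,\F_p)$ is spanned by the boundary tori of the corresponding cover of $M$.
\end{lemma}

\begin{proof}
We may assume that $K$ is finitely generated, freely indecomposable and not cyclic. Its compact core has incompressible boundary, which must consist of tori. Since $K$ has infinite covolume, it is a parabolic group of rank two.
\end{proof}

The \emph{frontier} of a set $Z$ of tetrahedra is the set of triangles shared by a tetrahedron in $Z$ and one outside $Z$.

\begin{lemma}\label{iso}
Let $\phi:\hG\to\Z_p^2$ be an epimorphism. For $U$ open put $U_n=U\cap\phi^{-1}(p^n\phi(U))$. For every $c$ there is $c_1$, independent of $U$, with the following property. If $n$ is large in terms of $U$ and $c$, and $Z$ is a set of tetrahedra of $M_{U_n}$ with at most $c$ frontier triangles, then $Z$ or its complement has at most $c_1$ elements.
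\end{lemma}

\begin{proof}
We first allow the constant to depend on $U$. In the dual graph of $M_U$ choose two based loops $\lambda_1,\lambda_2$, each visiting every vertex, whose images form a basis of $\phi(U)$. In the dual graph of $M_{U_n}$, the loop $\lambda_1^{p^n}$ lifts to $p^n$ closed paths, which we call rows, and $\lambda_2^{p^n}$ lifts to $p^n$ columns. Every vertex lies on a row and on a column. Each row meets each column in a non-empty set of bounded size, and each edge lies on boundedly many rows and columns. These bounds do not depend on $n$. Deleting $c$ edges therefore damages boundedly many rows and columns. For large $n$ the others lie in a single component, which misses at most $c_U$ vertices for some constant $c_U$.

So we may assume that $|Z|\le c_U$. For a tetrahedron $\sigma$ of $M_{\hG_n}$, let $\nu(\sigma)$ be the number of elements of $Z$ above $\sigma$. The total variation of $\nu$ across triangles is at most $c$. For large $n$ the function $\nu$ has more than $c_{\hG}$ zeros. Hence $\nu\le c$, and by the first paragraph the support of $\nu$ has at most $c_{\hG}$ elements. Take $c_1=c\,c_{\hG}$.
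\end{proof}

\section{Surfaces in abelian covers}\label{sec3}

In this section $H$ is a finitely generated subgroup of $\hG$.

\begin{df}
$H$ has \emph{property} (S) if there are an open subgroup $U\le\hG$, a homomorphism $\phi:U\to\Z_p^2$ with open image, and a surface subgroup $\Sigma\le\Gamma_U$, such that $\phi(H\cap U)=\phi(\Sigma)=0$.
\end{df}

We may always shrink $U$, and replace $\Sigma$ by a finite index subgroup of a $\Gamma_U$-conjugate. In particular, an open subgroup of $H$ has (S) if and only if $H$ does.

\begin{prop}\label{notS}
Suppose that $H$ has no parabolics and does not have \textup{(S)}. If $M$ is closed, suppose also that the numbers $b_1(M_U)$, $U\ge H$, are unbounded. Then the source and the target of $\iota_H$ are zero.
\end{prop}

\begin{proof}
Let $z\in H_2(H,\F_p)$. By \eqref{cusps} and the exactness of inverse limits of finite groups, $z=0$ provided that $z_U$ vanishes in $H_2(M_U,\partial M_U;\F_p)$ for all small $U\geq H$.

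\emph{Case 1: $b_1(M_U)$ is unbounded.} For small $U$ we have $b_1(M_U)\ge d(H)+2$, so there is an epimorphism $\phi:U\to\Z_p^2$ killing $H$. Put $B=\phi(\Gamma_U)$ and $\Lambda=\F_p[[\Z_p^2]]$. Since $\phi(H)=0$, the class $z_U$ lifts to $\tilde z\in H_2(M_U;\Lambda)$.

As (S) fails, Lemma \ref{nosurface} applies to $\Gamma_U\cap\ker\phi$. It shows that $H_2(\partial M_U)\to H_2(M_U)$ is onto with coefficients in $\F_p[B]$. The fraction field of $\Lambda$ is flat over its subring $\F_p[B]$, so the same is true with coefficients in this field. Thus the image of $\tilde z$ in
\[
H_2(M_U,\partial M_U;\Lambda)\cong H^1(\Gamma_U,\Lambda)
\]
is a torsion element. But this $\Lambda$-module is torsion-free. Indeed, for $f\ne0$ its $f$-torsion is a quotient of $H^0(\Gamma_U,\Lambda/f\Lambda)$. This is the socle of $\Lambda/f\Lambda$, which is zero because $\Lambda$ is a regular local ring of dimension two. Hence $z=0$.

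\emph{Case 2: $M$ has cusps and $b_1(M_U)$ is bounded.} The number of cusps of $M_U$ is at most $b_1(M_U)$, so it is constant for small $U$. For such $U$ let $I_U$ be the kernel of $H^1(M_U;\F_p)\to H^1(\partial M_U;\F_p)$. A non-zero class in $I_U$ vanishing on $H$ would define a cover with more cusps whose completed group contains $H$. So $I_U$ embeds in the finite group $H^1(H,\F_p)$, and the restrictions $I_U\to I_{U'}$ are bijective for small $U$. The corestriction $I_{U'}\to I_U$ is then zero whenever $p$ divides $[U:U']$, and such $U'$ exist by Subsection \ref{homology}. The Poincar\'e duals of the classes $z_U$ lie in $I_U$ and are compatible under corestriction. So they vanish, and $z=0$.

If $M$ has cusps, the source of $\iota_H$ is zero because $\iota_H$ is injective. Let $M$ be closed and take $U,\phi$ as in Case 1. Every double coset $\Gamma gH$ has a representative $g\in U$, and then $\Gamma\cap gHg^{-1}\le\ker\phi$. This group contains no surface group, so Lemma \ref{nosurface} finishes the proof.
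\end{proof}

\begin{prop}\label{probe}
Suppose that $H$ has \textup{(S)}. Then there are
\begin{enumerate}[(i)]
\item an open subgroup $V\le\hG$ and an embedded closed connected orientable incompressible surface $S\subset M_V$ of genus at least two;
\item an epimorphism $\theta:\Gamma_V\to L=\pi_1(S)*F$, with $F$ free, which is the identity on $\pi_1(S)$;
\item an epimorphism $\widehat L\to\Z_p^2$ killing $\pi_1(S)$ and $\theta(H\cap V)$.
\end{enumerate}
\end{prop}

\begin{proof}
We pass freely to finite covers, replacing $H$ by the corresponding open subgroup. So we assume that $U=\hG$ and, by separability, that $\Sigma$ is the group of an embedded orientable surface, also denoted by $\Sigma$. We may assume that $\Sigma$ does not separate. Indeed, if it does, its group is a proper subgroup of the group of each side, and this remains true in some finite quotient of $\Gamma$. In the corresponding cover, the graph dual to the preimage of $\Sigma$ has no vertex of valence one, so it contains a circuit.

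We shall use the following construction twice. Let $M_n$ be the cover with deck group $\phi(\hG)/p^n\phi(\hG)$, so that $H\le\widehat{\pi_1(M_n)}$. The surface $\Sigma$ has $p^{2n}$ lifts to $M_n$. Their complement has at most $p^n$ components, because $\Gamma$ is generated by $\pi_1(M\setminus\Sigma)$ and one more element. For large $n$ we can therefore choose $m=d(H)+2$ lifts $\Sigma_1,\dots,\Sigma_m$ with connected complement, and one further lift $\Sigma_0$. Let
\[
f:\pi_1(M_n)\longrightarrow F_m
\]
be the epimorphism onto a free group dual to $\Sigma_1,\dots,\Sigma_m$. It kills $\Sigma_0$ and all cusp groups. By the choice of $m$ there is an epimorphism $\phi':\widehat F_m\to\Z_p^2$ killing $f(H)$.

\emph{Suppose that $M$ is closed.} Since $\phi$ kills $\Sigma$, this group is not a virtual fibre, and so it is quasiconvex. The elements $g$ with $\Sigma\cap g\Sigma g^{-1}\neq1$ then lie in finitely many double cosets of $\Sigma$. By separability we can pass to a cover, to which the surface lifts, in whose group $\Sigma$ is malnormal. The lift is still non-separating. Now perform the construction above. The groups $\Sigma_0,\dots,\Sigma_m$ form a malnormal family in $G=\pi_1(M_n)$.

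By (F4) and (F2) there are a finite index subgroup $G_1\le G$ and a retraction $r:G_1\to G_1\cap\Sigma_0$ which factors through the image of $G_1$ in the quotient given by (F4). Put $V=\overline{G_1}$, and let $S\subset M_V$ be the component of the preimage of $\Sigma_0$ with group $G_1\cap\Sigma_0$. The preimage of $\Sigma_1\cup\dots\cup\Sigma_m$ splits $G_1$ as a graph of groups. Its edge groups have finite, hence trivial, image under $r$. Let $F$ be the free group on the stable letters. Define $\theta$ to be $r$ on the vertex group containing $\pi_1(S)$, trivial on the other vertex groups, and the identity on the stable letters. As $f$ kills the vertex groups, $\phi'f|_V$ factors through $\theta$. Its image is open in $\Z_p^2$, hence isomorphic to $\Z_p^2$. This gives (iii).

\emph{Suppose that $M$ has cusps.} Perform the construction above. A closed incompressible surface of genus at least two stays incompressible under infinitely many Dehn fillings of a given cusp \cite[Section 2.4]{CGLS87}, \cite{Wu92}, and all but finitely many fillings are hyperbolic. Filling one cusp at a time, we obtain a closed hyperbolic manifold $M^\circ\supset M_n$ in which $\Sigma_0$ is incompressible. The map $\phi'f$ factors through $\widehat{\pi_1(M^\circ)}$. Apply the closed case to $M^\circ$, $\Sigma_0$ and the image of $H$. The resulting surface $S$ covers $\Sigma_0$, so it lies in the induced cover of $M_n$. Composing $\theta$ with the epimorphism induced by the inclusion of this cover finishes the proof.
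\end{proof}

\section{Cup products and the Thurston norm}\label{sec4}

Fix an embedded closed connected orientable incompressible surface $S\subset M$ of genus at least two which is not a virtual fibre. We assume that $S$ is a subcomplex.

\begin{df}
Take a finite cover of $M$, possibly disconnected, and cut each of its components along one or more components of the preimage of $S$. We call the resulting compact manifold $X$ a \emph{piece}. For a finite-dimensional $k\Gamma$-module $A$ and a class $\zeta\in H_2(X;\F_p)$, we write $\rk_A(\zeta)$ for the rank of the pairing
\[
H^1(X;A)\times H^1(X;A^*)\longrightarrow k,\qquad(\alpha,\beta)\longmapsto\langle\alpha\cup\beta,\zeta\rangle .
\]
\end{df}

By (F2), the components of a piece have geometrically finite groups. For a normal subgroup $\Delta\lhd\Gamma$ of finite index, let $T(\Delta)$ be the torus $\Hom(H_1(\Delta,\Z)/\text{torsion},k^\times)$. We say that a property holds for \emph{generic} $A$ if, for all sufficiently small $\Delta$, it holds for $A=\Ind_\Delta^\Gamma\chi$ with $\chi$ in a non-empty Zariski open subset of $T(\Delta)$. Finitely many such properties can be satisfied by one module.

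The next lemma adapts to characteristic $p$ the detection of the Thurston norm by twisted homology, due to Friedl--Vidussi \cite{FV15} and Friedl--Kim \cite{FK13}.

\begin{lemma}\label{norm}
Let $X$ be a piece and $\partial_0$ a union of components of $\partial X$, with class $[\partial_0]\in H_2(X;\Z)$. For generic $A$,
\[
x([\partial_0])\dim A\le\rk_A([\partial_0]).
\]
\end{lemma}

\begin{proof}
We may assume that $X$ is connected and that $x([\partial_0])>0$. Let $R$ be a norm-minimizing incompressible closed surface without spheres, in the interior of $X$, representing $[\partial_0]$. There is an integer function on $X\setminus R$ which jumps by one across $R$, equals $1$ on $\partial_0$ and equals $0$ on the rest of $\partial X$. Keeping only the components of $R$ between the values $0$ and $1$, we may assume that $X=Y_0\cup_RY_1$ with $Y_0\cap\partial X=\partial_0$.

By (F2), a finite cover $\tilde X$ of $X$, of degree $e$ say, embeds in a finite cover $N$ of $M$ so that $\pi_1(\tilde X)$ is a retract of $\pi_1(N)$. The preimage $\tilde R\subset\tilde X$ of $R$ is norm-minimizing in $H_2(N,\partial N)$. To see this, take a norm-minimizing surface in its class. Adding annuli and tori along $\partial N$ turns it into a closed singular surface homologous to $\tilde R$, with the same Euler characteristic. The map $N\to\tilde X\to X$ sends its class to $e[R]$, and (F3) gives the claim.

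Let $\Delta\le\pi_1(N)$ be a sufficiently small normal subgroup of finite index in $\Gamma$. Let $N'$ be the corresponding cover and $R'$ the preimage of $\tilde R$. By (F3), $R'$ is norm-minimizing and its dual class $\xi$ lies in the closure of a fibred cone. By (F1), and by (F2) for cyclic subgroups, $b_1(N')\ge2$ and the group of every component of $R'$ has non-zero image in $H_1(N';\Q)$.

Let $\KK$ be the function field of $T(\Delta)$, on which $\Delta$ acts by the tautological character. Let $P$ be the multivariable Alexander polynomial of $N'$ over $k$. For an integral class $\psi$, twist the coefficients $\KK[t^{\pm1}]$ by $t^\psi$. The order of $H_1(N';\KK[t^{\pm1}])$ is obtained from $P$ by the substitution $g\mapsto gt^{\psi(g)}$. So its degree in $t$ is the width of the Newton polytope of $P$ in the direction $\psi$. If $\psi$ is primitive and fibred, the homology of $N'$ is that of the fibre with coefficients in $\KK$. It has dimension $x(\psi)$ in degree one and vanishes otherwise. It follows that $N'$ is acyclic over $\KK$, and that the width equals $x$ on the fibred cones and on their closures. Taking $\psi=\xi$, we find that all the modules $H_i(N';\KK[t^{\pm1}])$ are torsion, and that $H_1$ has dimension $x(\xi)$ over $\KK$.

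The homology of $R'$ over $\KK$ is concentrated in degree one and also has dimension $x(\xi)$. Hence, if $Q$ is $N'$ cut along $R'$, the Mayer--Vietoris sequence gives
\[
0\to H_1(R';\KK)[t^{\pm1}]\xrightarrow{\,ti_+-i_-\,}H_1(Q;\KK)[t^{\pm1}]\to H_1(N';\KK[t^{\pm1}])\to0 .
\]
So $ti_+-i_-$ is a square matrix of size $x(\xi)$, and the highest and lowest powers of $t$ in its determinant differ by $x(\xi)$. Therefore $i_+$ and $i_-$ are isomorphisms. They remain so for all $\chi$ in a non-empty open subset of $T(\Delta)$, which we take invariant under $\Gamma$ and under inversion.

The maps $i_\pm$ factor through the preimages of $Y_0$ and $Y_1$. By Mackey's formula and Shapiro's lemma, $H_1(R;A)\to H_1(Y_j;A)$ is injective for $j=0,1$. By Mayer--Vietoris, $H_1(R;A)\to H_1(X;A)$ is injective, and the same holds for $A^*$. Dually, $H^1(X)\to H^1(R)$ is onto for both $A$ and $A^*$. Since $[\partial_0]=[R]$, Poincar\'e duality on $R$ gives $\rk_A([\partial_0])=\dim H^1(R;A)\ge x([\partial_0])\dim A$.
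\end{proof}

\begin{lemma}\label{linear}
Let $X$ be a piece and $\partial X=\bigsqcup_{j\in\F_p}\partial_j$ a partition into unions of components. For every $A$,
\[
\rk_A([\partial_0])\le(p-1)\rk_A\Big(\sum_j j[\partial_j]\Big).
\]
\end{lemma}

\begin{proof}
Let $E=H^1(\partial X;A)$ and let $I\le E$ be the image of $H^1(X;A)$. By duality, the image of $H^1(X;A^*)$ is the annihilator of $I$. For an endomorphism $T$ of $E$ let $\rho(T)$ be the rank of the induced map $I\to E/I$. Then $\rho(TT')\le\rho(T)+\rho(T')$. Let $T$ be multiplication by $j$ on $H^1(\partial_j;A)$, so that $1-T^{p-1}$ is the projection onto $H^1(\partial_0;A)$. The two ranks in the statement are $\rho(1-T^{p-1})=\rho(T^{p-1})$ and $\rho(T)$.
\end{proof}

\begin{lemma}\label{bounded}
Let $H\le\hG$ have no parabolics and let $q\ge0$. There are a constant $c$ and an open subgroup $U^0\ge H$ with the following property. If $X$ is a piece cut from a cover of $M_{U^0}$, then every class in $H_2(X;\Z)$ of norm at most $q$ is represented by a simplicial cycle supported on at most $c$ triangles, plus a combination of boundary tori.
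\end{lemma}

\begin{proof}
The class is represented by boundary tori and at most $q$ incompressible surfaces of genus between $2$ and $q+1$.

Suppose that a surface subgroup of $\Gamma$ of such a genus contains parabolic elements. These are represented by powers of disjoint simple closed curves. By (F5), the group of a component of the complement of these curves lies in one of finitely many conjugacy classes. So the surface subgroup contains a conjugate of one of finitely many non-trivial parabolic elements. The conjugacy classes of these elements in $\hG$ are compact and miss $H$, and we choose $U^0$ to miss them too. By (F5) again, the surface groups that can now occur lie in finitely many $\Gamma$-conjugacy classes.

Let $\Sigma$ represent one of these classes, and let $\mathcal T$ be the Bass--Serre tree dual to $S$. There are finitely many minimal $\Sigma$-invariant subtrees of $\mathcal T$. Indeed, there is only one if $\Sigma$ fixes no vertex. Moreover, $\Sigma$ fixes only finitely many edges, because it has finite index in the stabilizer of any fixed edge, and $\pi_1(S)$ has finite index in its commensurator. Each minimal subtree corresponds to a contractible subcomplex of the universal cover of $M$. In the quotient of this subcomplex by $\Sigma$, choose a cycle generating $H_2(\Sigma,\Z)$.

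We have chosen finitely many cycles in all. The universal cover of a component of $X$ also corresponds to a subtree of $\mathcal T$. If a conjugate of $\Sigma$ preserves this subtree, then one of its minimal subtrees lies in it. So each of our surfaces is homologous in $X$, up to sign, to the image of one of the chosen cycles.
\end{proof}

\section{The subgroup theorem}\label{sec5}

\begin{prop}\label{core}
Let $H$ be finitely generated and without parabolics. Suppose that the conclusion of Proposition \ref{probe} holds with $V=\hG$. Then $\iota_H$ is bijective.
\end{prop}

\begin{proof}
Let $\phi:\hG\to\widehat L\to\Z_p^2$ be the given epimorphism. It kills $\pi_1(S)$, so $S$ is not a virtual fibre and Section \ref{sec4} applies. Put
\[
d=d(H),\qquad q=p(p-1)(d+1).
\]
Take $c$ and $U^0$ from Lemma \ref{bounded}, and then $c_1$ from Lemma \ref{iso}. Let $z\in H_2(H,\F_p)$ and let $U$ be open with $H\le U\le U^0$. In Steps 1--4 we prove:
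\begin{equation}\label{claim}
\text{$z_U$ is represented by a cycle with at most $c+4c_1$ triangles outside $\partial M_U$.}
\end{equation}

\emph{Step 1: the preimage of $S$ has little cohomology in the limit.} Put $J=\theta(H)$, $H^\dagger=U\cap\theta^{-1}(J)$ and $D=d\,[\hG:U]$. Then $H\le H^\dagger\le U_n$ for all $n$. Let $N=M_{U_n}$, with $n$ large enough for Lemma \ref{iso}. The preimage of $S$ in $N$ has at least $p^{2n}$ components. Increasing $n$, we can choose $3D+1$ pairwise disjoint unions $S_i$ of these components, each having more than $c+4c_1$ triangles.

For a space $Y$ mapping to $N$ and an open subgroup $W\le U_n$, let $Y_W$ be the pullback of $Y$ to $M_W$. For a finite-dimensional $k\Gamma$-module $A$ put
\[
\mathbf H(Y;A)=\varinjlim_{H^\dagger\le W\le U_n}H^1(Y_W;A).
\]
We claim that
\begin{equation}\label{sum}
\sum_i\dim\mathbf H(S_i;A)\le D\dim A .
\end{equation}
Write $\calC(\cdot)$ for locally constant functions with values in $k$. The left side of \eqref{sum} is at most the dimension of $H^1(\pi_1(S),A\otimes\calC(\hG/H^\dagger))$. Since $\theta$ is onto, $\hG/H^\dagger$ is one of finitely many orbits in $\hG/U\times\widehat L/J$. So the coefficient module is a direct summand of $B\otimes\calC(\widehat L/J)$, where $B=A\otimes\calC(\hG/U)$. Extend the action of $\pi_1(S)$ on $B$ to $L=\pi_1(S)*F$ by letting $F$ act trivially. Cocycles extend from a free factor, so the restriction
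\[
H^1(J,B)=H^1(L,B\otimes\calC(\widehat L/J))\longrightarrow H^1(\pi_1(S),B\otimes\calC(\widehat L/J))
\]
is onto. As $J$ has $d$ generators, $\dim H^1(J,B)\le d\dim B=D\dim A$. This proves \eqref{sum}.

\emph{Step 2: a $p$-fold cover.} By \eqref{sum} with $A=k$, at least $2D+1$ indices satisfy $\mathbf H(S_i;k)=0$. Discard the others. Let $X_i$ be $N$ cut along $S_i$. With coefficients in $\F_p$, consider the exact sequences
\[
H_2(X_{i,W})\to H_2(M_W)\to H_1(S_{i,W}),\qquad H^\dagger\le W\le U_n .
\]
The inverse limit of the last terms is zero. Hence the classes $z_W$ lift to a compatible family $\zeta_{i,W}\in H_2(X_{i,W};\F_p)$. Put $\zeta_i=\zeta_{i,U_n}$.

The Poincar\'e dual of $\zeta_i$ lies in $H^1(X_i,\partial X_i;\F_p)$. It defines a principal $\F_p$-cover $X_i'\to X_i$ together with a trivialization $\partial X_i'=\bigsqcup_{j\in\F_p}\partial_j$ over the boundary. The pullback of the dual class to $X_i'$ is, up to sign, the coboundary of the function equal to $j$ on $\partial_j$. So the transfer of $\zeta_i$ to $X_i'$ is
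\begin{equation}\label{transfer}
\zeta_i'=\pm\sum_jj[\partial_j].
\end{equation}
Regluing by means of the trivialization gives a $p$-fold cover $N_i'\to N$ which is trivial over $S_i$. Thus $X_i'$ is a piece.

\emph{Step 3: a bound on the norm.} Choose $A$ satisfying Lemma \ref{norm} for all the pairs $(X_i',\partial_0)$. By \eqref{sum} there is an index $i$ with
\[
\dim\mathbf H(S_i;A)+\dim\mathbf H(S_i;A^*)\le\dim A .
\]
Fix this index and write $X,X',N',\zeta,\zeta'$ without it.

The transfers of the compatible classes $\zeta_{i,W}$ define a pairing between $\mathbf H(X';A)$ and $\mathbf H(X';A^*)$. Its rank is at least $\rk_A(\zeta')$. The image of $\mathbf H(N';A)$ in $\mathbf H(X';A)$ has codimension at most $p\dim\mathbf H(S_i;A)$, and similarly for $A^*$. So restricting the pairing to these two images lowers its rank by at most $p\dim A$.

On these images the pairing is given by the transfers of the classes $z_W$. These classes are defined and compatible for all open $W$ with $H\le W\le U_n$, not only for those containing $H^\dagger$. Hence the restricted pairing factors, in its first variable, through
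\[
\varinjlim_{H\le W\le U_n}H^1(N'_W;A)=H^1(H,A\otimes k^p),
\]
where $k^p$ is the permutation module of the cover $N'\to N$. This space has dimension at most $pd\dim A$. Therefore $\rk_A(\zeta')\le p(d+1)\dim A$. By \eqref{transfer} and Lemmas \ref{norm} and \ref{linear},
\[
x([\partial_0])\le q .
\]

\emph{Step 4: a small cycle.} By Lemma \ref{bounded} there are an integral $2$-cycle $b$ in $X'$, supported on at most $c$ triangles, and an integral $3$-chain $y$ with $\partial y=\partial_0-b$ away from the boundary tori. Regard $3$-chains as functions on the coherently oriented tetrahedra. Call a triangle of $X$, and each of its lifts, \emph{marked} if it lies below the support of $b$. Then $y$ does not jump across unmarked interior triangles. On a tetrahedron with an unmarked face in a non-toral component of $\partial_j$, it equals $1$ if $j=0$ and $0$ otherwise.

For a tetrahedron $\sigma$ of $X$, let $\mu(\sigma)$ be the sum of $y$ over the $p$ lifts of $\sigma$. Let $Z=\{\sigma:\mu(\sigma)\neq1\}$, viewed as a set of tetrahedra of $N$. The function $\mu$ does not jump across unmarked interior triangles, and it equals $1$ next to unmarked triangles on the two sides of $S_i$. So $Z$ has at most $c$ frontier triangles. Since $S_i$ has more than $c+4c_1$ triangles, the complement of $Z$ has more than $c_1$ elements. Lemma \ref{iso} gives $|Z|\le c_1$.

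Let $t$ be the deck transformation of $X'$ with $t\partial_j=\partial_{j+1}$. On the tetrahedra of $X'$ define
\[
\eta(\sigma')=\sum_{j\in\F_p}j\,y(t^{-j}\sigma')\in\F_p .
\]
Then $\eta\circ t=\eta+\mu$. Redefine $\eta$ above $Z$ so that $\eta\circ t=\eta+1$ everywhere. Now $\eta$ trivializes the cover $X'\to X$ over every tetrahedron. Its jumps across interior triangles, and its differences from $j$ along $\partial_j$, are the transition functions of the cover. They form a cocycle on the dual cell complex which represents the dual class of $\zeta$. Equivalently, they are the coefficients of a simplicial $2$-cycle of $X$ representing $\pm\zeta$.

Outside the boundary tori, these coefficients vanish on every unmarked triangle which is not a face of a tetrahedron of $Z$. Projecting the cycle to $M_U$ proves \eqref{claim}.

\emph{Step 5: surjectivity.} Consider the chains in $C_2(M;\F_p[[\Omega]])$ whose part outside $\partial M$ is finite with at most $c+4c_1$ terms. They form a compact set. By \eqref{claim}, those whose image in $M_U$ is a cycle representing $z_U$ form a non-empty closed subset, which decreases with $U$. So $z$ is represented by a cycle $w+w'$, where $w$ is finite and $w'$ lies over $\partial M$. The $1$-cycle $\partial w'=-\partial w$ is finite. By \eqref{cusps} it bounds a finite chain $w''$ over $\partial M$, and $w'-w''=0$. So $z$ is in the image of $\iota_H$.

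\emph{Step 6: injectivity.} We may assume that $M$ is closed. Let $w$ be a finite cycle with $c'$ terms whose class is killed by $\iota_H$, and let $c_1'$ be the constant of Lemma \ref{iso} for $c'$. For open $U\ge H$ and large $n$, the image of $w$ in $M_{U_n}$ is the boundary of a $3$-chain with values in $\F_p$. Each of its $p$ level sets has at most $c'$ frontier triangles, so one of them contains all but $c_1'$ tetrahedra. Subtracting a multiple of the fundamental cycle and projecting, we see that $w$ bounds a chain with at most $c_1'$ terms in every $M_U$. By compactness $w$ bounds a finite chain.
\end{proof}

\begin{restate}{main}
Let $H$ be as in Theorem \ref{dichotomy} and let $A$ be a finite $\F_p[[H]]$-module. The natural map $\bigoplus_{\Gamma gH}H_2(H\cap g^{-1}\Gamma g,A)\to H_2(H,A)$ is an isomorphism.
\end{restate}

\begin{proof}
The map $\iota_{H'}$ is bijective for all sufficiently small open subgroups $H'\le H$. This follows from Proposition \ref{notS} if $H$ does not have (S), and from Propositions \ref{probe} and \ref{core} if it does. By Shapiro's lemma and Mackey's formula, the theorem holds for $A=\F_p[H/H']$.

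Both sides are left exact in $A$, because the corresponding third homology groups vanish. This is clear if $M$ has cusps. If $M$ is closed, narrowness gives an open subgroup $U$ and an epimorphism $U\to\Z_p$ killing $H\cap U$, so $p^\infty$ divides $[\hG:H]$. Then each group $H\cap g^{-1}\Gamma g$ is the group of an open aspherical $3$-manifold. Also $H_3(H',\F_p)=\varprojlim_{U\ge H'} H_3(M_U;\F_p)=0$ for all open $H'\le H$, which gives $\operatorname{cd}_pH\le2$.

Now choose a small open normal subgroup $H'$ acting trivially on $A$. There is an exact sequence $0\to A\to\F_p[H/H']^m\to\F_p[H/H']^n$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
If (ii) holds, then $H$ contains a profinite surface group by (F1), so it is not projective. If (ii) fails, all the groups $H\cap g^{-1}\Gamma g$ are locally free, by the proof of Lemma \ref{nosurface}. By Theorem \ref{main}, $H_2(H,A)=0$ for all primes $p$ and all finite $\F_p[[H]]$-modules $A$. So $H$ is projective.
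\end{proof}

We can now justify the examples of narrow subgroups given in the introduction. Suppose that no open subgroup of $H$ maps onto $\widehat F_2$, as is the case if $H$ is prosoluble. By (F1) there is an epimorphism $f:\Gamma_U\to F_2$, and $f(H\cap U)$ has infinite index. The open subgroups containing $f(H\cap U)$ have unbounded rank, so $H$ is narrow. Next let $M$ be closed and $K\le\Gamma$ quasiconvex of infinite index. We may assume that $\Gamma$ is compact special. By \cite{Arz01}, $\Gamma$ contains a quasiconvex subgroup $K*F_n$ for every $n$. By (F2) this is a retract of a finite index subgroup, so $\overline K$ and its subgroups are narrow.

\section{Profinite surface subgroups}\label{sec6}

A profinite surface subgroup which is not narrow will give us a homomorphism to $\widehat\Z$. The main task of this section is to show that this homomorphism is a multiple of an integral class.

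\subsection{Isolating a horseshoe}

Let $M$ be closed and fibred, with fibred class $\psi$, and consider the suspension flow of the pseudo-Anosov monodromy. We count a multiple of a closed orbit as a closed orbit. Its \emph{index} is the fixed point index of the corresponding power of the monodromy.

We use the following standard facts \cite{FLP79,Fri82}. Distinct closed orbits are not freely homotopic. A Markov partition gives a finite strongly connected directed graph $\calG$ mapping to $M$, such that $\psi$ is the length on directed cycles. Every directed cycle is freely homotopic to a closed orbit, and every closed orbit has a multiple which arises in this way. Only finitely many primitive cycles give singular orbits. The edges carry signs, and a regular orbit given by a cycle has index $-1$ if the product of the signs is positive. Finally, the directed loops at a vertex span $H_1(M;\Q)$, since the fibred cone contains no line.

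The idea of isolating a subshift by a cohomology class of a finite cover comes from Liu \cite{Liu20}. We need the following exact form.

\begin{lemma}\label{horseshoe}
Suppose in addition that $\Gamma$ is compact special. Let $\beta$ be a homomorphism from $\Gamma$ to a free abelian group, with image of rank at least two. There are a finite index subgroup $\Delta\le\Gamma$, elements $a,b$ freely generating a retract $F$ of $\Delta$, and a homomorphism $u:\Delta\to\Z$ such that:
\begin{enumerate}[(i)]
\item $\beta(a)$ and $\beta(b)$ are linearly independent;
\item $u\ge0$ on all closed orbits in $\HH^3/\Delta$;
\item the closed orbits with $u=0$ represent exactly the conjugacy classes of the non-empty positive words in $a,b$, and they have index $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $o\in\HH^3$ above a vertex of $\calG$. The fibration lifts to a Lipschitz function on $\HH^3$ which increases at unit rate along flow lines and along directed paths. So these are uniform quasigeodesics, and for every $\delta$ there is $R$ with the following property:
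\begin{quote}
$(*)$ Suppose that $\gamma\in\Gamma$ represents a closed orbit. If $o$ and $go$ lie within $\delta$ of the oriented axis of $\gamma$, and $go$ is at least $R$ further along it, then $\psi(g)>0$.
\end{quote}

\emph{Step 1: the free group.} Choose directed loops $a_0,b_0$ at the base vertex with independent images under $\beta$. Replacing $a_0$ by a suitable $a_0^jb_0$, we may assume that $a_0$ gives a regular orbit. Passing to high powers, we may assume that both loops have positive sign and the same length, and that they generate a classical Schottky group. Thus each $g\in\{a_0,b_0\}$ maps the exterior of a round disc $D_g^-$ onto the interior of a round disc $D_g^+$, and the four closed discs are disjoint. The broken geodesics spelled by reduced words are quasigeodesics, with constants independent of the powers. So, by $(*)$, we may also assume that a cyclically reduced word in $a_0,b_0$ representing a closed orbit is positive.

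For large $n$ put
\[
a=a_0^{2n+1},\qquad b=a_0^nb_0a_0^n,\qquad F=\langle a,b\rangle .
\]
Then (i) holds and $\psi(a)=\psi(b)$. A positive word in $a,b$ contains $a_0^n$, so for large $n$ it is not a power of any of the finitely many singular cycles. It therefore represents an orbit of index $-1$. Conversely, let a cyclically reduced word in $a,b$ represent a closed orbit, and rewrite it in $a_0,b_0$. The letters $b_0^{\pm1}$ do not cancel, so $b^{-1}$ does not occur. A cyclic subword $ba^{-j}b$ with $j>0$ would leave a negative power of $a_0$. So the word is positive.

\emph{Step 2: a class with compact support.} By \cite{KM12} there is an orientable quasi-Fuchsian surface group $\Sigma\le\Gamma$ whose limit circle separates the two fixed points of $a_0$. The Schottky discs of $a$ and $b$ are $a_0^nD_g^+$ and $a_0^{-n}D_g^-$ for $g\in\{a_0,b_0\}$. Fix $n$ so large that the two discs $a_0^nD_g^+$ lie on one side of the limit circle and the other two lie on the other side. Let $\mathcal D$ be the union of the four discs, and let $\mathcal N$ be a closed neighbourhood of the limit circle disjoint from $\mathcal D$. Replace $\Sigma$ by a finite index subgroup all of whose non-trivial elements map $\mathcal D$ into $\mathcal N$.

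By Klein's combination theorem, $K=\langle F,\Sigma\rangle=F*\Sigma$ is convex cocompact. The manifold $\HH^3/K$ is obtained from $\HH^3/\Sigma$ by removing two half-spaces from each end and gluing one end to the other along their boundaries. A closed level surface $S_0\subset\HH^3/\Sigma$ missing the half-spaces is thus dual to the class $u_0:K\to\Z$ with $u_0(a)=u_0(b)=1$ and $u_0(\Sigma)=0$. Put $u=\psi-\psi(a)u_0$. This class vanishes on $F$ and equals $\psi$ on $\Sigma$.

We claim that, for deep enough $\Sigma$, the class $u$ is positive on every closed orbit of $\HH^3/K$ which is not conjugate into $F$. This is clear for orbits conjugate into $\Sigma$. Any other orbit is represented by a word $s_1f_1\cdots s_lf_l$ with $1\ne s_j\in\Sigma$ and $1\ne f_j\in F$. Each cyclic permutation of its syllables has one fixed point in $\mathcal D$ and the other in $\mathcal N$. So its axis passes within $\delta$ of $o$, where $\delta$ does not depend on the depth of $\Sigma$. It follows that the axis of the permutation beginning with $s_j$ passes within $\delta$ of both $o$ and $s_jo$. Its repelling point is in $\mathcal D$, while $s_jo$ is far from $o$ and close to the limit circle. By $(*)$, $\psi(s_j)>0$. Since $u$ takes the value $\sum_j\psi(s_j)$ on the orbit, the claim follows.

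\emph{Step 3: a finite cover.} Lift $\calG$ to $\HH^3/K$ and take $S_0$ transverse to it. Give an edge $e$ the weight $1-\psi(a)(e\cdot S_0)$, so that the weights represent $u$. Let $E$ be the finite set of edges meeting $S_0$. All directed cycles have non-negative weight. Directed paths which begin and end in $E$ are quasigeodesics, so they stay in a bounded neighbourhood of the convex core, hence in a finite subgraph. Deleting cycles from them, we see that their weights are at least $-c$ for some constant $c$.

Let $Y\subset \HH^3/K$ be a compact neighbourhood of the convex core which contains $S_0$, the edges of $E$, and all edge paths of length $c+2$ meeting $E$. By separability and (F2), there is a finite index subgroup $\Delta\ge K$ which retracts onto $K$, hence onto $F$, and such that $Y$ embeds in $\HH^3/\Delta$. Extend $u_0$ to $\Delta$ as the class dual to $S_0$, and extend $u$ and the weights by the same formulas.

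A directed cycle in $\HH^3/\Delta$ which leaves $Y$ has positive weight. Indeed, each of its maximal subpaths in $Y$ which meets $E$ ends with more than $c$ edges outside $E$, and all edges outside $E$ have weight one. A directed cycle inside $Y$ lifts to $\HH^3/K$. This proves (ii), and shows that an orbit with $u=0$ has a power conjugate to a positive word. If $\gamma\in\Delta$ has a non-trivial power in $F$, then $\gamma$ equals its image under the retraction, by uniqueness of roots. So (iii) follows from Step 1.
\end{proof}

\subsection{Characters with non-zero homology}

\begin{prop}\label{rank}
Let $M$ be closed and let $\beta:\Gamma\to B$ be an epimorphism onto a free abelian group. Let $\calX$ be a Zariski dense subset of the torus $W=\Hom(B,k^\times)$. Suppose that there is a constant $d$ such that, for every finite-dimensional $k\Gamma$-module $A$, at most $d\dim A$ characters $\chi\in\calX$ satisfy $H_1(\Gamma,A\otimes\chi)\neq0$. Then $B$ has rank at most one.
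\end{prop}

\begin{proof}
Suppose that the rank is at least two. Apply Lemma \ref{horseshoe} to a fibred cover with compact special group, and let $r:\Delta\to F$ be the retraction. By Shapiro's lemma the hypothesis holds for $k\Delta$-modules, with the constant $d'=d\,[\Gamma:\Delta]$.

Fix $D\geq 1$. A pair $X=(X_a,X_b)\in\GL_D^2$ defines a representation of $F$. Consider the representations of $\Delta$, acting on row vectors, given by
\[
\rho_{\varepsilon,X,\chi}(g)=\varepsilon^{u(g)}\chi(g)\,X(r(g)).
\]
First regard them as one representation $\rho$ over $\mathcal R[\varepsilon^{\pm1}]$, where $\mathcal R$ is the coordinate ring of $\GL_D^2\times W$ over $\Z$. Let $N\subset\HH^3/\Delta$ be the preimage of the fibre. Let $T_i$ be the map induced by a cellular approximation of the monodromy on the $i$-chains of $N$ twisted by $\rho$. The twisted Lefschetz formula \cite{Jia96} reads
\begin{equation}\label{zeta}
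\zeta(s):=\prod_i\det(1-sT_i)^{(-1)^{i+1}}=\exp\sum_\gamma\frac{\ind(\gamma)}{m(\gamma)}\tr\rho(\gamma)\,s^{\psi(\gamma)},
\end{equation}
where $\gamma$ runs over the closed orbits and $m(\gamma)$ is the multiplicity of $\gamma$.

Over any field, the product in \eqref{zeta} can be computed on homology instead of chains. Since $\beta$ is non-zero on $\Delta\cap\ker\psi$, the groups $H_0(N;\rho)$ and $H_2(N;\rho)$ vanish over the fraction field of $\mathcal R[\varepsilon^{\pm1}]$. So $\zeta$ is a polynomial in $s$. By Lemma \ref{horseshoe}(ii) it involves no negative power of $\varepsilon$. Positive words are conjugate in $\Delta$ only if they are cyclic permutations of each other, since $F$ is a retract. Hence, by Lemma \ref{horseshoe}(iii), the sum in \eqref{zeta} at $\varepsilon=0$ is
\[
-\sum_{l\ge1}\frac1l\tr\big((\rho(a)+\rho(b))^l\big)\,s^{l\psi(a)} .
\]
Thus $\tau=\zeta(1)$ belongs to $\mathcal R[\varepsilon]$, and
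\[
\tau(0,X,\chi)=\det\big(1-\chi(a)X_a-\chi(b)X_b\big).
\]

Now work over $k$. If $\varepsilon\neq0$ and $\tau(\varepsilon,X,\chi)=0$, then the monodromy has the eigenvalue $1$ on $H_1(N;\rho_{\varepsilon,X,\chi})$. By the Wang sequence, $H_1(\Delta,\rho_{\varepsilon,X,\chi})\neq0$.

Put $n=D(D+3)/2$. The polynomials in two variables $v,w$ of degree at most $D$ with constant term $1$ form an affine space of dimension $n$. Every smooth plane curve over $k$ is defined by the determinant of a matrix of linear forms \cite[Proposition 3.1]{Bea00}. So the map $X\mapsto\det(1-vX_a-wX_b)$ to this affine space is dominant. Choose an irreducible polynomial $P$ of degree $D$ whose fibre is non-empty of dimension $2D^2-n$. Choose $n$ zeros of $P$ in $(k^\times)^2$ which determine $P$ within the affine space. By Lemma \ref{horseshoe}(i) they have the form $(\chi_i^0(a),\chi_i^0(b))$ with $\chi_i^0\in W$.

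Let $I\subset\mathbb A^1\times\GL_D^2\times W^n$ be defined by the $n$ equations $\tau(\varepsilon,X,\chi_i)=0$. Every component of $I$ has dimension at least $\dim(\mathbb A^1\times W^n)+2D^2-n$. The fibre of $I\to\mathbb A^1\times W^n$ above $(0,\chi_1^0,\dots,\chi_n^0)$ is non-empty of dimension $2D^2-n$. So a component meeting this fibre dominates $\mathbb A^1\times W^n$.

The image of $I$ therefore contains a point $(\varepsilon,\chi_1,\dots,\chi_n)$ with $\varepsilon\ne0$ and with the $\chi_i$ distinct elements of $\calX$. For a corresponding $X$, the hypothesis applied to $A=\rho_{\varepsilon,X,1}$ gives $D(D+3)/2\le d'D$. This is false for large $D$.
\end{proof}

\subsection{Rigidity}

\begin{restate}{surface}
Let $H\le\hG$ be isomorphic to the profinite completion of a surface group, and without parabolics if $M$ has cusps. Then $H$ is conjugate to the closure of a surface subgroup of $\Gamma$.
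\end{restate}

\begin{proof}
We first note that if $H_1\le H_2$ are profinite surface groups, then $H_1$ is open in $H_2$. Indeed, $H_1$ has non-zero second homology over $\F_2$, so the $2$-part of its index is finite. Hence, for all small open subgroups $O$ of $H_2$ containing $H_1$, the group $H^1(O,\F_2)$ embeds in $H^1(H_1,\F_2)$. This bounds the index of $O$.

\emph{Case 1: $M$ has cusps or $H$ is narrow.} By Theorem \ref{dichotomy} we may assume, after conjugation, that $H$ contains a surface subgroup $R\le\Gamma$. Then $\overline R$ is open in $H$, and after shrinking $R$ it is normal. For $g\in H$ we have
\[
\overline R\cap g^{-1}\Gamma g=g^{-1}(\overline R\cap\Gamma)g=g^{-1}Rg .
\]
So each double coset $\Gamma g\overline R$ with $g\in H$ gives a non-zero summand in Theorem \ref{main}, applied to $\overline R$ and $A=\F_2$. Since $H_2(\overline R,\F_2)=\F_2$, there is only one such double coset. Thus $H=(H\cap\Gamma)\overline R$. The dense subgroup $H\cap\Gamma$ is a torsion-free finite extension of $R$, so it is a surface group.

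\emph{Case 2: $M$ is closed and $H$ is not narrow.} We first show that an open subgroup of $H$ is the closure of a virtual fibre. Let $H_0$ be an orientable open subgroup of $H$. For this purpose we may replace $M$ by a finite cover, and assume that $b_1(M_U)=b_1(M)$ for all open $U\ge H_0$.

The fundamental class in $H_2(H_0,\widehat\Z)$ has a Poincar\'e dual $\phi_U\in\Hom(U,\widehat\Z)$ in each $M_U$. Put $\phi=\phi_{\hG}$, which is the corestriction of every $\phi_U$. Restriction is an isomorphism on rational first cohomology, so
\begin{equation}\label{divisible}
\phi|_U=[\hG:U]\,\phi_U .
\end{equation}
Let $\ell$ be any prime. Since $H_3(H_0,\F_\ell)=0$, the index of $H_0$ is divisible by $\ell^\infty$. So \eqref{divisible} shows that $H_0$ lies in $K=\ker\phi$. The fundamental class is non-zero modulo $\ell$, so the $\ell$-component of $\phi_U$ is onto for small $U$. By \eqref{divisible}, the $\ell$-component $\phi_\ell$ of $\phi$ is non-zero, and the $\ell$-part of
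\[
[K:K\cap U]=[\hG:U]\big/[\phi(\hG):\phi(U)]
\]
is bounded.

Fix $p$ and choose $U$ such that $[K\cap U:H_0]$ is prime to $p$. Let $K_p$ be the kernel of $(\phi_\ell)_{\ell\neq p}$ on $U$, so that $K_p/(K\cap U)\cong\Z_p$. For a finite-dimensional $k\Gamma_U$-module $A$, the group $H^1(K\cap U,A)$ embeds in $H^1(H_0,A)$. Since $U/K_p$ is abelian of order prime to $p$, we obtain
\[
\sum_{\chi:\,U/K_p\to k^\times}\dim H^1(U,A\otimes\chi)=\dim H^1(K_p,A)\le(d(H_0)+1)\dim A .
\]
Let $B$ be the image of $\Gamma_U$ in $U/K_p$. The characters in the sum form a group which separates the elements of $B$, so they are Zariski dense in $\Hom(B,k^\times)$. By duality and Proposition \ref{rank}, $B$ is cyclic.

Applying this with $p=2$ and $p=3$, we see that all the maps $\phi_\ell|_\Gamma$ have cyclic image and the same kernel. So $K$ is the kernel of a primitive integral class $\psi$. If $\psi$ were not fibred, then by \cite{FV13} some finite cover of $M$ would have vanishing Alexander polynomial in the direction $\psi$. Its finite cyclic covers in this direction would have unbounded $b_1$, and $H$ would be narrow. So $K$ is the closure of a fibre group, and $H_0$ is open in $K$.

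Return to the original $M$. We have shown that $H$ has an open normal subgroup $\overline R$, where $R\le\Gamma$ has finite index in a fibre group of a finite cover. The normalizer $\Delta$ of $R$ in $\Gamma$ has finite index, and $\Delta/R$ is virtually cyclic. The normalizer of $\overline R$ in $\hG$ is open and meets $\Gamma$ in $\Delta$, so it equals $\overline\Delta$. Thus $H/\overline R$ is a finite subgroup of $\widehat{\Delta/R}$. The group $\Delta/R$ is finite-by-cyclic or finite-by-dihedral, so every finite subgroup of its completion is conjugate into it. Hence $H$ is conjugate to the closure of a finite extension of $R$ in $\Gamma$, which is a surface group.
\end{proof}

\section{The congruence kernel of arithmetic Kleinian groups}\label{sec7}

Let $E$ be a number field with one complex place. Let $\mathbf G$ be the norm one group of a quaternion algebra over $E$ which is ramified at all real places, and let $\Gamma\le\mathbf G(E)$ be a congruence subgroup. The \emph{congruence kernel} $C\le\hG$ is the intersection of the closures of the congruence subgroups of $\Gamma$. It does not depend on the choice of $\Gamma$. We take $\Gamma$ torsion-free, with unipotent cusp groups, and put $M=\HH^3/\Gamma$.

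\begin{restate}{congruence}
Every finitely generated closed subgroup of $C$ is projective. Consequently $C$ and $\widehat F_\omega$ have the same finitely generated closed subgroups up to isomorphism.
\end{restate}

\begin{proof}
Let $H\le C$ be finitely generated. The group $C$ is normal in $\hG$ and meets $\Gamma$ trivially, so $H$ contains no conjugate of a surface subgroup of $\Gamma$. It remains to check the hypotheses of Theorem \ref{dichotomy}. The congruence topology induces the full profinite topology on a cusp group, so $C$ has no parabolics. This settles the cusped case.

Let $M$ be closed. By (F1) there is a subgroup $\Gamma_1\le\Gamma$ of finite index $m$ with $b_1(\Gamma_1)>0$. For $g\in\mathbf G(E)$, the group $\Gamma_g=\Gamma\cap g\Gamma_1g^{-1}$ has index at most $m$ in the congruence subgroup $\Gamma\cap g\Gamma g^{-1}$. The closure of the latter contains $H$, so $[H:H\cap\overline{\Gamma_g}]\le m$. Since $H$ is finitely generated, it has finitely many open subgroups of index at most $m$. Their intersection is an open subgroup $H_1$ contained in every $\overline{\Gamma_g}$.

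Finite intersections of the groups $\Gamma_g$ have unbounded first Betti number, by a standard argument (compare \cite{Ago06}). Let $\omega\ne0$ be a $\Gamma_1$-invariant harmonic $1$-form on $\HH^3$. If the Betti numbers were bounded, the translates of $\omega$ by the dense subgroup $\mathbf G(E)\le\SL_2(\CC)$ would span a finite-dimensional space. This would be a representation of $\SL_2(\CC)$ preserving the supremum norm, hence a trivial one. But $\HH^3$ has no non-zero invariant $1$-form. So $H$ is narrow, and therefore projective.

Finally, $C$ contains $\widehat F_\omega$ by (F1) and \cite{Lub82}, and the finitely generated subgroups of $\widehat F_\omega$ are exactly the finitely generated projective groups.
\end{proof}

\begin{thebibliography}{CGLS87}

\bibitem[Ago06]{Ago06} I.~Agol. Virtual Betti numbers of symmetric spaces. arXiv:math/0611828, 2006.

\bibitem[Ago08]{Ago08} I.~Agol. Criteria for virtual fibering. \emph{J. Topol.} 1 (2008), 269--284.

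\bibitem[Ago13]{Ago13} I.~Agol. The virtual Haken conjecture. \emph{Doc. Math.} 18 (2013), 1045--1087.

\bibitem[AGM16]{AGM16} I.~Agol, D.~Groves and J.~F. Manning. An alternate proof of Wise's malnormal special quotient theorem. \emph{Forum Math. Pi} 4 (2016), e1.

\bibitem[Arz01]{Arz01} G.~N. Arzhantseva. On quasiconvex subgroups of word hyperbolic groups. \emph{Geom. Dedicata} 87 (2001), 191--208.

\bibitem[AFW15]{AFW15} M.~Aschenbrenner, S.~Friedl and H.~Wilton. \emph{$3$-manifold groups}. European Mathematical Society, 2015.

\bibitem[Bea00]{Bea00} A.~Beauville. Determinantal hypersurfaces. \emph{Michigan Math. J.} 48 (2000), 39--64.

\bibitem[CGLS87]{CGLS87} M.~Culler, C.~McA. Gordon, J.~Luecke and P.~B. Shalen. Dehn surgery on knots. \emph{Ann. of Math.} 125 (1987), 237--300.

\bibitem[FLP79]{FLP79} A.~Fathi, F.~Laudenbach and V.~Po\'enaru. \emph{Travaux de Thurston sur les surfaces}. Ast\'erisque 66--67, 1979.

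\bibitem[Fri82]{Fri82} D.~Fried. The geometry of cross sections to flows. \emph{Topology} 21 (1982), 353--371.

\bibitem[FK13]{FK13} S.~Friedl and T.~Kim. Taut sutured manifolds and twisted homology. \emph{Math. Res. Lett.} 20 (2013).

\bibitem[FV13]{FV13} S.~Friedl and S.~Vidussi. A vanishing theorem for twisted Alexander polynomials with applications to symplectic $4$-manifolds. \emph{J. Eur. Math. Soc.} 15 (2013), 2027--2041.

\bibitem[FV15]{FV15} S.~Friedl and S.~Vidussi. The Thurston norm and twisted Alexander polynomials. \emph{J. Reine Angew. Math.} 707 (2015), 87--102.

\bibitem[Gab83]{Gab83} D.~Gabai. Foliations and the topology of $3$-manifolds. \emph{J. Differential Geom.} 18 (1983), 445--503.

\bibitem[GJPZ]{GJPZ} F.~Grunewald, A.~Jaikin-Zapirain, A.~G.~S. Pinto and P.~A. Zalesskii. Normal subgroups of profinite groups of non-negative deficiency. arXiv:0810.2027.

\bibitem[HW08]{HW08} F.~Haglund and D.~T. Wise. Special cube complexes. \emph{Geom. Funct. Anal.} 17 (2008), 1551--1620.

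\bibitem[Hou26]{Hou26} Y.~Hou. Cubical residual complexes and profinite rigidity of real hyperbolic lattices. arXiv:2609.16020, 2026.

\bibitem[Jia96]{Jia96} B.~Jiang. Estimation of the number of periodic orbits. \emph{Pacific J. Math.} 172 (1996), 151--185.

\bibitem[KM12]{KM12} J.~Kahn and V.~Markovic. Immersing almost geodesic surfaces in a closed hyperbolic three manifold. \emph{Ann. of Math.} 175 (2012), 1127--1190.

\bibitem[Liu20]{Liu20} Y.~Liu. Virtual homological spectral radius of surface automorphisms. \emph{J. Amer. Math. Soc.} 33 (2020), 1167--1227.

\bibitem[Liu23]{Liu23} Y.~Liu. Finite-volume hyperbolic $3$-manifolds are almost determined by their finite quotient groups. \emph{Invent. Math.} 231 (2023), 741--804.

\bibitem[LZ24]{LZ24} L.~C. Lopes and P.~A. Zalesskii. Prosoluble subgroups of the profinite completion of the fundamental group of compact $3$-manifolds. arXiv:2408.04152, 2024.

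\bibitem[LZ26]{LZ26} L.~C. Lopes and P.~A. Zalesskii. Pro-$\calC$ groups acting on profinite trees. arXiv:2607.23875, 2026.

\bibitem[Lub82]{Lub82} A.~Lubotzky. Free quotients and the congruence kernel of $\SL_2$. \emph{J. Algebra} 77 (1982), 411--418.

\bibitem[Osi07]{Osi07} D.~V. Osin. Peripheral fillings of relatively hyperbolic groups. \emph{Invent. Math.} 167 (2007), 295--326.

\bibitem[Thu80]{Thu80} W.~P. Thurston. \emph{The geometry and topology of three-manifolds}. Princeton lecture notes, 1980.

\bibitem[WZ17a]{WZ17a} H.~Wilton and P.~Zalesskii. Distinguishing geometries using finite quotients. \emph{Geom. Topol.} 21 (2017), 345--384.

\bibitem[WZ17b]{WZ17b} H.~Wilton and P.~Zalesskii. Pro-$p$ subgroups of profinite completions of $3$-manifold groups. \emph{J. Lond. Math. Soc.} 96 (2017), 293--308.

\bibitem[Wis21]{Wis21} D.~T. Wise. \emph{The structure of groups with a quasiconvex hierarchy}. Annals of Mathematics Studies 209, 2021.

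\bibitem[Wu92]{Wu92} Y.-Q. Wu. Incompressibility of surfaces in surgered $3$-manifolds. \emph{Topology} 31 (1992), 271--279.

\bibitem[Xu26]{Xu26} X.~Xu. Profinite rigidity in lattices of $\mathrm{PSL}(2,\CC)$. arXiv:2608.07350, 2026.

\bibitem[Zal22]{Zal22} P.~Zalesskii. The profinite completion of relatively hyperbolic virtually special groups. arXiv:2205.13201, 2022.

\end{thebibliography}
\end{document}
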